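\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\orz}{\mathbf{0}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{An Elementary Proof of Fejes T\'oth's Conjecture on Sphere Packings
with Kissing Number Twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\section{Fejes T\'oth's Conjecture}

In 1969, L. Fejes T\'oth conjectured that if every ball in a packing of
congruent balls in $\R^3$ touches twelve others, then the packing is a stack
of hexagonal layers~\cite{FT69,FT89}. Hales proved this in 2012 with the help
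of extensive computer calculations~\cite{Hales}, and B\"or\"oczky and Szab\'o
later gave a more geometric proof~\cite{BS}. This article gives a short proof
that can be checked by hand. It enumerates no graphs, and the only fact about
packings that it assumes is the classical theorem that the kissing number is
twelve.

All balls have radius $1$, so a \emph{packing} is a set $V\subset\R^3$ of
centers with mutual distances at least $2$. Two centers at distance exactly
$2$ are \emph{neighbors}. A nonempty packing has \emph{kissing number twelve}
if each of its points has twelve neighbors.

The face-centered cubic packing (FCC) and the hexagonal-close packing (HCP)
are examples. In both, six of the neighbors of a point form a regular hexagon
centered at that point. Three more lie on each side of the plane of the
hexagon, where they complete equilateral triangles on alternate edges of the
hexagon. In the \emph{HCP pattern} the two sides use the same three edges. In
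the \emph{FCC pattern} they use complementary edges.

A packing that shows only these two patterns is a stack of hexagonal
layers~\cite[Sec.~1.3]{DSP}. The conjecture thus comes down to the following
statement, which is the main theorem of~\cite{Hales}.

\begin{theorem}[packings with kissing number twelve]\label{thm:main}
In a packing with kissing number twelve, the neighbors of every point form the
FCC pattern or the HCP pattern.
\end{theorem}

We quote the theorem of Sch\"utte and van der Waerden~\cite{SW}. Shorter
proofs are given in~\cite{Leech,Glazyrin}. Distances on the unit sphere $S^2$
are always angular.

\begin{lemma}[thirteen spheres]\label{lem:13}
A subset of $S^2$ with mutual distances at least $\pi/3$ has at most twelve
points.
\end{lemma}

Most of the article is devoted to the next result. Theorem~\ref{thm:main} is
deduced from it in Section~\ref{sec:class}.

\begin{theorem}[gap]\label{thm:gap}
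In a packing with kissing number twelve, no two points have distance strictly
between $2$ and $\sqrt8$.
\end{theorem}

\section{Definitions and Review}

From now on, $V$ is a packing with kissing number twelve.

\begin{definition}[near pair]
A pair $\{\bv,\bw\}\subset V$ is \emph{near} if $2<\|\bv-\bw\|<\sqrt8$. For a
near pair, let $m(\bv,\bw)$ be the number of common neighbors of $\bv$ and
$\bw$, and put
\[
t(\bv,\bw)=1-\|\bv-\bw\|^2/8\in(0,1/2).
\]
\end{definition}

Until Section~\ref{sec:avg} we study one point of $V$, which we move to the
origin.

\begin{definition}[$X$, $U$, $k$, $P$, $N$]
Let $X\subset S^2$ be the set of the twelve unit vectors $\bx$ with
$2\bx\in V$.
\begin{enumerate}
\item $U$ is the set of points of $S^2$ at distance at least $\pi/4$ from $X$.
\item $k$ is the number of \emph{contacts}, that is, of unordered pairs in $X$
at distance $\pi/3$.
\item $P$ is the set of near pairs that consist of two neighbors of $\orz$.
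\item $N$ is the set of $\bv\in V$ such that $\{\orz,\bv\}$ is a near pair.
\end{enumerate}
\end{definition}

A pair $\{\bx,\by\}\subset X$ with $\bx\cdot\by>0$ is either a contact, with
$\bx\cdot\by=1/2$, or gives a pair $\{2\bx,2\by\}\in P$, with
$\bx\cdot\by=t(2\bx,2\by)$. By Lemma~\ref{lem:13}, every point of $S^2$ has
distance less than $\pi/3$ from $X$. In particular, $\orz$ is interior to the
convex hull of $X$.

\begin{definition}[large and small caps]
For $\bv\in V$ with $2\le\|\bv\|<\sqrt8$, put
\[
R(\bv)=\arccos(\|\bv\|/4)\in(\pi/4,\pi/3].
\]
Let $K(\bv)\subset S^2$ be the closed cap with center $\bv/\|\bv\|$ and radius
$R(\bv)-\pi/6$. It is \emph{large} if $\|\bv\|=2$ and \emph{small} if
$\bv\in N$.
\end{definition}

\begin{lemma}\label{lem:caps}
The caps $K(\bv)$ have disjoint interiors. A large cap $K(\bv)$ is tangent to
another cap $K(\bw)$ exactly when $\bv$ and $\bw$ are neighbors.
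\end{lemma}

\begin{proof}
Write $R=R(\bv)$ and $R'=R(\bw)$. If $\sigma$ is the angle between $\bv$ and
$\bw$, then
\begin{align*}
\|\bv-\bw\|^2/16=F(R,R',\sigma)
&:=\cos^2R+\cos^2R'-2\cos R\cos R'\cos\sigma\\
&\phantom{:}=1-\cos(R+R')\cos\sigma+\bigl(\cos(R+R')-\cos\sigma\bigr)\cos(R-R').
\end{align*}
Let $\sigma_0=R+R'-\pi/3$ be the sum of the radii of the two caps. Since
$\cos(R+R')<0<\cos\sigma_0$, the value $F(R,R',\sigma_0)$ increases when $R$
and $R'$ move apart with their sum fixed. Move them until the larger is
$\pi/3$. This gives
\[
F(R,R',\sigma_0)\le F(\pi/3,\sigma_0,\sigma_0)=1/4\le F(R,R',\sigma),
\]
and the first inequality is an equality if $R=\pi/3$. Both assertions follow,
because $F$ is strictly increasing in $\sigma$.
\qed\end{proof}

We use the constants
\[
\alpha=\arccos(1/3),\quad \Delta=3\alpha-\pi,\quad \delta=2\pi-5\alpha,\quad
A=6-12\alpha/\pi,\quad B=\sqrt2-A .
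\]
They satisfy
\begin{equation}\label{eq:const}
\pi(A-1)=\Delta+3\delta,\qquad 20\pi A-24\pi=48\,\delta .
\end{equation}
From $\alpha=1.23095\ldots$ we get $\delta>0$, $1.29<A<1.299$, and
$0.115<B<0.125$.

For $a,b,c\in[0,1/2]$, let $E(a,b,c)$ be the area of the spherical triangle
whose sides have cosines $a,b,c$. Euler's formula for this area is
\[
\tan\frac E2=\frac{\sqrt\Gamma}{1+a+b+c},\qquad
\Gamma=1-a^2-b^2-c^2+2abc>0 .
\]
The equilateral triangle of side $\pi/3$ has angles $\alpha$ and area
$\Delta$. The triangle with sides $\pi/2,\pi/3,\pi/3$ is half of a spherical
square with angles $\pi-\alpha$, and its area is $\pi-2\alpha=\Delta+\delta$.

\begin{definition}[$D$]
For $t\in[0,1/2]$, put
\[
D(t)=E(0,\tfrac12,\tfrac12)-E(t,\tfrac12,\tfrac12).
\]
For a near pair, abbreviate $D(t(\bv,\bw))$ to $D(\bv,\bw)$.
\end{definition}

\begin{lemma}[triangle area]\label{lem:area}
The function $D$ increases strictly from $D(0)=0$ to $D(1/2)=\delta$, with
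\begin{equation}\label{eq:Dprime}
D'(t)=\frac{\sqrt2\,t}{(1+t)\sqrt{(1-t)(1+2t)}} .
\end{equation}
For all $a,b,c\in[0,1/2]$,
\[
E(a,b,c)+D(a)+D(b)+D(c)\ge\Delta+3\delta .
\]
\end{lemma}

\begin{proof}
Put $s=b+c\in[0,1]$. Differentiating Euler's formula, and using
$\Gamma+(1+a+b+c)^2=2(1+a)(1+b)(1+c)$, we find
\[
-\frac{\partial E}{\partial a}=\frac{1+a-s}{(1+a)\sqrt\Gamma},\qquad
\Gamma=(1-a)\Bigl(1+a-\frac{s^2}2\Bigr)-\frac{(1+a)(b-c)^2}2 .
\]
The case $b=c=1/2$ is \eqref{eq:Dprime}. In general,
\[
-\frac{\partial E}{\partial a}\ge
\frac{1+a-s}{(1+a)\sqrt{(1-a)(1+a-s^2/2)}} .
\]
The derivative of the right side with respect to $s$ has the sign of $s-2$.
So the right side is least at $s=1$, where it equals $D'(a)$. By symmetry,
$E(a,b,c)+D(a)+D(b)+D(c)$ is nonincreasing in each variable. At $a=b=c=1/2$ it
equals $\Delta+3\delta$.
\qed\end{proof}

\section{Strategies}

A near pair $\{\bv,\bw\}$ can be seen in two ways. Each common neighbor sees
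two points of its kissing configuration that almost touch. Each of $\bv$ and
$\bw$ sees a hole of radius greater than $\pi/4$ in its own configuration. We
do not try to show that a single configuration cannot have such a hole.
Instead we show that holes force near pairs among the twelve neighbors:
\begin{equation}\label{eq:local}
2\sum_{\{\bv,\bw\}\in P}D(\bv,\bw)\ \ge\
\sum_{\bv\in N}\bigl(m(\orz,\bv)+0.03\bigr)\,D(\orz,\bv).
\end{equation}
As the origin runs over $V$, a near pair with $m$ common neighbors is counted
$2m$ times on the left and $2m+0.06$ times on the right. Near pairs would
therefore have to multiply exponentially, and $\R^3$ has no room for that.

Inequality~\eqref{eq:local} combines an area estimate (Section~\ref{sec:main})
with a bound on the number of contacts (Section~\ref{sec:count}). Both are
sharp for the FCC and HCP patterns. For this reason they also give the
classification, once the near pairs are gone.

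\begin{remark}[earlier proofs]
Hales~\cite{Hales} first excludes distances between $2$ and $2.52$, using the
main computer-assisted inequality in his proof of the Kepler
conjecture~\cite{DSP}. He then enumerates the possible contact graphs by
computer and discards all but two, mostly by linear programming. B\"or\"oczky
and Szab\'o~\cite{BS} replace the enumeration by geometric arguments. They
obtain a similar gap from Musin and Tarasov's computer-assisted solution of the
Tammes problem for thirteen points~\cite{MT}. Those gaps hold around any one
ball with twelve neighbors. We neither use nor reprove such a local statement.
The saving comes from applying the hypothesis at all balls at once.
\end{remark}

\begin{remark}[sources of the ingredients]
Comparing the areas of spherical triangles with $\Delta$ is a classical method,
found in the work of Fejes T\'oth and in~\cite{Leech,Hales}. The caps $K(\bv)$,
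their disjointness, and the polyhedron cut out by their planes appear
in~\cite[Ch.~6]{DSP}, which builds on work of Marchal. Section~\ref{sec:count}
uses the polar of such a polyhedron. Bezdek and Reid~\cite{BR} proved $k\le25$
by studying the Delaunay triangulation of $X$. Flatley, Tarasov, Taylor, and
Theil~\cite{FTTT} proved $k\le24$ by computer, and Lemma~\ref{lem:count}
includes a short proof of that bound. The summation in Section~\ref{sec:avg} is
a mass transport argument of a standard kind.
\end{remark}

\section{Main Estimate}\label{sec:main}

For $\bx\in X$, let $C_\bx$ be the open cap of radius $\pi/4$ about $\bx$. The
union of these twelve caps is the complement of $U$. Two of them, $C_\bx$ and
$C_\by$, meet exactly when $t=\bx\cdot\by>0$, and then they meet in a
\emph{lens} with two corners. The isosceles triangle formed by $\bx$, $\by$,
and a corner has apex angle $\theta(t)$ and base angles $\beta(t)$, where by
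the law of cosines
\[
\cos\theta(t)=2t-1,\qquad \cos\beta(t)=\sqrt{\frac{1-t}{1+t}}\ge\frac1{\sqrt3}.
\]
The lens has exterior angle $\theta(t)$ at each corner, and each of its two
arcs subtends the angle $2\beta(t)$ at the center of its circle. For
$t\in[0,1/2]$, put
\[
L(t)=A\bigl(\pi-\theta(t)\bigr)-2\beta(t).
\]

\begin{lemma}\label{lem:lens}
$L(t)\le D(t)$ for $t\in[0,1/2]$.
\end{lemma}

\begin{proof}
We have $L(0)=0$ and $L(1/2)=A\pi/2-(\pi-\alpha)=\delta$, so $D-L$ vanishes at
both ends of the interval. From
\[
\theta'(t)=\frac{-1}{\sqrt{t(1-t)}},\qquad
2\beta'(t)=\frac{\sqrt2}{(1+t)\sqrt{t(1-t)}},
\]
and \eqref{eq:Dprime}, we obtain
\[
(1+t)\sqrt{t(1-t)}\,\bigl(D'(t)-L'(t)\bigr)
=\sqrt2\,t^{3/2}(1+2t)^{-1/2}+\sqrt2-A(1+t).
\]
The right side is convex, since its second derivative is
$\frac{3\sqrt2}4\,t^{-1/2}(1+2t)^{-5/2}$. It equals $B>0$ at $t=0$ and
$5\sqrt2/4-3A/2<0$ at $t=1/2$, so it changes sign once. Thus $D-L$ first
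increases and then decreases.
\qed\end{proof}

Write $\per(Q)$ for the length of the boundary of a set $Q\subset S^2$. All
boundaries below are finite unions of circular arcs and points.

\begin{theorem}[main estimate]\label{thm:est}
\[
2\sum_{\{\bv,\bw\}\in P}D(\bv,\bw)\ \ge\ (48-2k)\,\delta+A\area(U)+B\per(U).
\]
\end{theorem}

\begin{proof}
We apply inclusion--exclusion to
\[
\mu(Q)=A\area(Q)-B\per(Q).
\]
(The constants are chosen to make $\mu$ vanish on the intersection of three
caps whose centers are in mutual contact.)

No point lies in four of the caps $C_\bx$. Otherwise two of the four centers
would be seen from that point at an angle of at most $\pi/2$, and their inner
product would exceed $\cos^2(\pi/4)=1/2$. Call a nonempty intersection of three
caps a \emph{triple}. Then
\begin{equation}\label{eq:ie}
\mu(S^2\setminus U)=\sum_{\text{caps}}\mu-\sum_{\text{lenses}}\mu
+\sum_{\text{triples}}\mu .
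\end{equation}
For area this is the usual formula. For perimeter, consider a point that lies
on exactly one of the twelve circles and in $j$ of the open caps. Then $j\le2$.
The point is counted $1-j+\binom j2$ times on the right, which is $1$ if $j=0$
and $0$ otherwise, as required.

A circle of radius $\pi/4$ has geodesic curvature $1$, and an arc of it that
subtends the angle $\varphi$ has length $\varphi/\sqrt2$. Let $Q$ be a cap,
lens, or triple, with exterior angles $\theta_i$ and with arcs that subtend the
angles $\varphi_i$. The Gauss--Bonnet formula gives
$\area(Q)+\per(Q)+\sum\theta_i=2\pi$. Since $A+B=\sqrt2$,
\begin{equation}\label{eq:gb}
\mu(Q)=A\Bigl(2\pi-\sum\theta_i\Bigr)-\sum\varphi_i .
\end{equation}
So $\mu=2\pi(A-1)$ for a cap, and $\mu=2L(\bx\cdot\by)$ for a lens
$C_\bx\cap C_\by$.

Now let $Q=C_\bx\cap C_\by\cap C_\bz$ be a triple. Put $a=\by\cdot\bz$,
$b=\bx\cdot\bz$, and $c=\bx\cdot\by$. These numbers lie in $(0,1/2]$. Let
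$\omega$ be the angle at $\bx$ of the spherical triangle $\bx\by\bz$.

\emph{We claim that $Q$ has three corners, one from each of the three lenses,
and that its arc on $\partial C_\bx$ subtends $\beta(b)+\beta(c)-\omega$.}
Indeed,
\[
(1-b^2)(1-c^2)-3(\tfrac12-bc)^2=\tfrac14-(b-c)^2+bc(1-2bc)>0,
\]
and therefore
\[
\cos\omega\le\frac{\tfrac12-bc}{\sqrt{(1-b^2)(1-c^2)}}<\frac1{\sqrt3}.
\]
Hence $\omega$ exceeds both $\beta(b)$ and $\beta(c)$. The caps $C_\by$ and
$C_\bz$ cut from $\partial C_\bx$ two arcs, shorter than semicircles, with
half-angles $\beta(c)$ and $\beta(b)$ and with midpoints $\omega$ apart. So
neither arc contains the other. If they meet, they meet in a single arc of
angle $\beta(b)+\beta(c)-\omega$, with one end in $\partial C_\by\cap C_\bz$
and the other in $\partial C_\bz\cap C_\by$. At these ends, $\partial Q$
continues along the other two circles. The same holds with $\bx,\by,\bz$
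permuted. Some circle contributes an arc to $\partial Q$, so each contributes
exactly one. This proves the claim.

The angles of the triangle $\bx\by\bz$ sum to $\pi+E(a,b,c)$. By
\eqref{eq:gb}, \eqref{eq:const}, and Lemma~\ref{lem:area},
\begin{align*}
\mu(Q)&=L(a)+L(b)+L(c)+E(a,b,c)-\pi(A-1)\\
&\ge-(D-L)(a)-(D-L)(b)-(D-L)(c).
\end{align*}
A corner of a lens lies in at most one further open cap, since otherwise nearby
points would lie in four caps. By the claim, each lens therefore contains at
most two triples. As $D-L\ge0$, equation~\eqref{eq:ie} gives
\[
4\pi A-A\area(U)-B\per(U)\ \ge\ 24\pi(A-1)-2\sum D(\bx\cdot\by),
\]
where the sum runs over the pairs in $X$ with $\bx\cdot\by>0$. The contacts
contribute $k\delta$ to this sum, and the other pairs correspond to the
elements of $P$. The theorem now follows from \eqref{eq:const}.
\qed\end{proof}

Each point of $N$ accounts for a definite part of $U$.

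\begin{lemma}[holes]\label{lem:holes}
\[
A\area(U)+B\per(U)\ \ge\ 3.03\sum_{\bv\in N}D(\orz,\bv).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:caps}, it is enough to show for each $\bv\in N$ that the
parts of $U$ and $\partial U$ in the interior of $K(\bv)$ contribute at least
$3.03\,D(\orz,\bv)$ to the left side. Put $r=R(\bv)-\pi/4\in(0,\pi/12)$. Then
$K(\bv)$ has radius $r+\pi/12$, and
\[
t:=t(\orz,\bv)=1-2\cos^2R(\bv)=\sin2r .
\]
Take polar coordinates $(\rho,\varphi)$ on $S^2$ about the center of $K(\bv)$.
By Lemma~\ref{lem:caps}, this center has distance at least $R(\bv)$ from $X$.
So the open cap $\rho<r$ lies in $U$.

Let $\Phi$ be the measure of the set of directions $\varphi$ in which the
radius $0\le\rho<r+\pi/12$ meets $\partial U$. The element of length is at
least $\sin\rho\,|d\varphi|$, so the part of $\partial U$ in question has
length at least $\Phi\sin r$. In every other direction the whole radius lies in
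$U$, so the part of $U$ in question has area at least
\[
2\pi(1-\cos r)+(2\pi-\Phi)\,\frac\pi{12}\,\sin r .
\]
We have $A\pi/12>B$, $\sin r\ge t/2$, and
$1-\cos r\ge\frac12\sin^2r\ge t^2/8$. The contribution is therefore at least
\[
2\pi A(1-\cos r)+2\pi B\sin r\ \ge\ \frac{\pi A}4\,t^2+\pi Bt\ \ge\
t^2+0.36\,t .
\]

On $[0,1/2]$ we have $(1-t)(1+2t)\ge1$ and $(1+t)(1+16t)-25t=(4t-1)^2\ge0$.
Thus \eqref{eq:Dprime} gives $D'(t)\le\sqrt2\,(1+16t)/25$, and so
$D(t)\le\sqrt2\,(t+8t^2)/25$. Finally,
\[
3.03\,D(t)\le0.172\,(t+8t^2)=t^2+0.36\,t-0.188\,t(1-2t)\le t^2+0.36\,t .
\]
This completes the proof.
\qed\end{proof}

\section{Counting Contacts}\label{sec:count}

Lemma~\ref{lem:holes} pays for three common neighbors in \eqref{eq:local}. The
term $(48-2k)\delta$ in the main estimate pays for the others.

\begin{lemma}[contacts]\label{lem:count}
\[
48-2k\ \ge\ \sum_{\bv\in N}\max\bigl(m(\orz,\bv)-3,\,0\bigr).
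\]
In particular, $k\le24$.
\end{lemma}

\begin{proof}
Let $\bv_1,\dots,\bv_n$ be the points of $N$ with $m_i=m(\orz,\bv_i)\ge4$. We
consider only the twelve large caps and the $n$ small caps $K(\bv_i)$. The
\emph{pole} of a cap with center $\bc$ and radius $\rho$ is
$\bp=\bc/\cos\rho$, so that the cap is $\{\by\in S^2:\by\cdot\bp\ge1\}$. Let
$\Pi$ be the convex hull of the $12+n$ poles. It has $\orz$ in its interior.

The center of a cap has inner product greater than $1$ with its own pole and
less than $1$ with the others. So every pole is a vertex of $\Pi$. A point of
tangency of two caps has inner product $1$ with their poles and less than $1$
with the others. So the poles of tangent caps span an edge of $\Pi$.

Triangulate the faces of $\Pi$ by diagonals and project radially to $S^2$. This
gives a triangulation with $30+3n$ edges, whose vertices are the centers of the
caps. Call an edge \emph{tight} if it joins the centers of two tangent caps, at
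least one of them large. By Lemma~\ref{lem:caps}, there are $k+\sum m_i$ tight
edges. Give each angle of each triangle \emph{weight} $1$ if the opposite edge
is tight, and weight $2$ otherwise. Every edge is opposite two angles, so the
total weight is
\begin{equation}\label{eq:weight}
4(30+3n)-2k-2\sum m_i .
\end{equation}

\emph{We claim that every angle at a vertex $\bx\in X$ is at most $2\alpha$.}
Let the triangle have vertices $\bx,\bc_1,\bc_2$, with poles
$\bp,\bp_1,\bp_2$. Let $\by$ be the outer unit normal of the face of $\Pi$ that
contains these poles. They maximize the inner product with $\by$, so $\bx$ is a
point of $X$ nearest to $\by$. Hence
\[
\by=\bx\cos\ell+\be\sin\ell,\qquad 0\le\ell<\pi/3,
\]
for some unit vector $\be\perp\bx$. Let $\be_i$ be the unit tangent vector at
$\bx$ that points toward $\bc_i$. Then $\bp-\bp_i$ is a positive multiple of
$\lambda_i\bx-\be_i$ for some real $\lambda_i$. The point
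$\bz=\bx\cos(\pi/6)+\be_i\sin(\pi/6)$ is on the boundary of the large cap at
$\bx$, so $\bz\cdot\bp=1\ge\bz\cdot\bp_i$. This says that
$\lambda_i\ge\tan(\pi/6)$. Now $\by\cdot(\bp-\bp_i)=0$ gives $\ell>0$ and
\[
\be\cdot\be_i=\lambda_i\cot\ell\ge\tan(\pi/6)\cot(\pi/3)=1/3 .
\]
Both $\be_1$ and $\be_2$ are thus within $\alpha$ of $\be$, which proves the
claim.

\emph{We claim that this angle is at most $\alpha$ if the opposite edge is
tight.} No cap has radius greater than $\pi/6$, so $\by\cdot\bp_i=\by\cdot\bp$
implies $\by\cdot\bc_i\ge\by\cdot\bx$. The distance $d_i$ from $\bx$ to $\bc_i$
is therefore at most $2\ell<2\pi/3$. Say that $\bc_1\in X$, and let
$R\le\pi/3$ be the length of the tight edge. Since the caps do not overlap,
$d_1\ge\pi/3$ and $d_2\ge R$. Thus $|\cos d_1|\le1/2$ and
$|\cos d_2|\le\cos R$, and
\[
3\cos d_1\cos d_2+\sin d_1\sin d_2
=2\cos d_1\cos d_2+\cos(d_1-d_2)\le\cos R+1\le3\cos R .
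\]
So the cosine of the angle, which is
$(\cos R-\cos d_1\cos d_2)/(\sin d_1\sin d_2)$, is at least $1/3$. This proves
the second claim.

Since $5\alpha<2\pi$, the two claims show that the weights at each $\bx\in X$
sum to at least $6$.

The center of $K(\bv_i)$ has degree at least $m_i\ge4$. If the weights there
summed to $4$, it would be surrounded by four triangles with sides
$R(\bv_i),R(\bv_i),\pi/3$. Their apex angles would be $\pi/2$, giving
$\cos^2R(\bv_i)=1/2$. But $R(\bv_i)>\pi/4$. So the weights there sum to at
least $5$.

The total weight \eqref{eq:weight} is thus at least $72+5n$. That is,
\[
48-2k\ge\sum(2m_i-7)\ge\sum(m_i-3),
\]
as asserted.
\qed\end{proof}

\section{Averaging}\label{sec:avg}

\begin{proof}[of Theorem~\ref{thm:gap}]
Combine Theorem~\ref{thm:est} with Lemmas~\ref{lem:holes} and~\ref{lem:count}.
Since $0\le D\le\delta$, we get
\[
2\sum_{\{\bv,\bw\}\in P}D(\bv,\bw)\ \ge\
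\sum_{\bv\in N}\Bigl(\max\bigl(m(\orz,\bv)-3,\,0\bigr)+3.03\Bigr)D(\orz,\bv),
\]
which implies \eqref{eq:local}. This holds with any $\bu\in V$ in the role of
the origin.

Fix coordinates and put $f(\bu)=1.001^{-\|\bu\|/2}$. Multiply the inequality
\eqref{eq:local} at $\bu$ by $f(\bu)$, and sum over $\bu\in V$. Both sums
converge, because the two sides of \eqref{eq:local} are bounded and a ball of
radius $\rho\ge1$ contains $O(\rho^3)$ points of $V$.

Consider a near pair $\{\bv,\bw\}$, with $m=m(\bv,\bw)\le12$. Its contribution
to the right side is
\[
(m+0.03)\bigl(f(\bv)+f(\bw)\bigr)D(\bv,\bw)>0 .
\]
To the left side it contributes $2f(\bu)D(\bv,\bw)$ for each common neighbor
$\bu$. Since $f(\bu)\le1.001f(\bv)$ and $f(\bu)\le1.001f(\bw)$, these terms add
up to at most
\[
1.001\,m\,\bigl(f(\bv)+f(\bw)\bigr)D(\bv,\bw).
\]
But $1.001\,m<m+0.03$. Every near pair thus contributes strictly less to the
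left side than to the right, so there are no near pairs.
\qed\end{proof}

\section{Classification}\label{sec:class}

We return to the configuration $X$ around an arbitrary point of $V$.

\begin{lemma}\label{lem:faces}
The faces of the convex hull of $X$ are equilateral triangles and squares, and
their edges are contacts. Two triangles and two squares meet at each vertex.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:gap}, $P$ is empty, so any two points of $X$ have distance
$\pi/3$ or at least $\pi/2$. As $k\le24$, the main estimate forces
$\area(U)=0$. The points at distance greater than $\pi/4$ from $X$ form an open
subset of $U$, so there are none.

The vertices of a face are the points of $X$ nearest to its outer unit normal
$\by$. They therefore lie on a circle about $\by$ of radius at most $\pi/4$. If
every two of them are in contact, the face is an equilateral triangle.
Otherwise two of them have distance at least $\pi/2$. Then the radius is
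$\pi/4$, and $\by$ is the midpoint of the arc between these two vertices. They
determine $\by$, so they lie together in only one face, and they span a
diagonal of it rather than an edge. Every other vertex of the face has distance
less than $\pi/2$, and hence $\pi/3$, from both. So the face is a square.

Projected to $S^2$, the triangles have angles $\alpha$ and the squares have
angles $\pi-\alpha$. If $p$ triangles and $q$ squares meet at a vertex, then
$p\alpha+q(\pi-\alpha)=2\pi$. This gives $q\le3$ and $(p-q)\alpha=(2-q)\pi$.
Since $5\alpha<2\pi<6\alpha$, neither $\pi$ nor $2\pi$ is a multiple of
$\alpha$. Hence $p=q=2$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Project the faces of Lemma~\ref{lem:faces} to $S^2$. An angle of a triangle and
an angle of a square add up to $\pi$.

\emph{We claim that some great circle is a union of edges.} Suppose first that
some edge separates two faces of the same kind. At either end of it, the faces
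occur in the cyclic order triangle, triangle, square, square. The opposite edge
at that vertex continues the given edge along a great circle, and it again
separates two faces of the same kind. Repeating this step traces out the whole
circle. If there is no such edge, then triangles and squares alternate around
every vertex, and every edge is continued along its great circle by another.
This proves the claim.

The great circle carries a regular hexagon of points of $X$. On either side of
the circle, each of these six points meets one triangle and one square. So on
either side, triangles stand on three alternate edges of the hexagon. Their
apexes are six further points of $X$, which accounts for all twelve. If the two
sides use the same three edges, the pattern is HCP. Otherwise it is FCC.
\qed\end{proof}

\end{document}
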